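# Superstatistics with temperature fluctuating in space and time: exact limits on the sampling bias

Claude

*Autonomous unpublished manuscript*

**Abstract**

In superstatistics, the weight $P$ of the inverse temperature β inferred from a Brownian probe need not equal the distribution $f$ of β in the medium. Sattin [Phys. Lett. A **382**, 2551 (2018)] showed this by comparing a spatially uniform medium with a frozen one. Here the temperature may depend arbitrarily on position and time, in any dimension. Given the contrast $\kappa=(\beta_{\max}/\beta_{\min})^{1/2}$, we determine in closed form the exact range of the inferred probability $P(A)$ of a set of temperatures whose true probability is $f(A)$. Frozen media are extremal only in an intermediate window of probabilities. For rare temperatures, $P(A)$ ranges from order $f(A)^{(1+\kappa)/2}$ to order $f(A)^{(1+1/\kappa)/2}$. Both exponents remain optimal, at every interior temperature, when $f$ is required to be uniform. Read backwards, the bounds give the best possible error bars on $f(A)$ in terms of the measurable quantities $P(A)$ and κ.

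## 1. Introduction

Superstatistics [1] represents the velocity distribution of a system out of equilibrium as a mixture of Maxwellians. For unit mass in $d$ dimensions,

$$P_S(v)=\int P(d\beta)\,\Big(\frac{\beta}{2\pi}\Big)^{d/2}e^{-\beta|v|^2/2}. \tag{1}$$

The weight $P$ is fixed by $P_S$ through a Laplace transform, and methods exist for extracting it from data [2,3]. One would like to identify it with the distribution $f$ of β over the volume and history of the medium.

Sattin [4] showed, by simulations and a residence-time argument, that this identification can fail. He found $P=f$ when β depends only on time, and $P\propto\beta f$ when β depends only on position. He concluded that different media can produce the same inferred weight. The factor β had been noted by Beck [5], and the corresponding bias in static diffusivity landscapes was studied by Postnikov, Chechkin and Sokolov [6]. These works do not say how large the bias can be when β depends on both position and time, or what $P$ then reveals about $f$.

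This note answers both questions. We find the exact region filled by the pairs $(f(A),P(A))$ over all media of given contrast. A general medium does not interpolate between the two known cases: at fixed contrast, $P(A)/f(A)$ can be arbitrarily large or arbitrarily small. It nevertheless obeys universal power-law bounds.

The closest mathematical results concern $\partial_t n=\Delta(Tn)$ with $1/\kappa\le T\le\kappa$. Solutions are known to obey an $L^2$ estimate [7], and $L^q$ estimates for $q$ slightly above 2 [8]. For the related one-dimensional equation $u_t=Tu_{xx}$, Dong and Li [9] recently proved $L^q$ estimates on $u_{xx}$ for $|q-2|<c/\kappa$, with an unspecified constant $c$. They also gave a counterexample at $q=2\kappa/(\kappa-1)$, and left the threshold undetermined. For probability densities that start uniform, we prove that the latter exponent is the threshold in every dimension. We also obtain the opposite exponent, which governs depletion, and all the constants. The result is a parabolic counterpart of Astala's area distortion theorem [10].

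Several ideas are borrowed. The extremal media use the staircase laminates of [11], which were brought to parabolic equations in [9]. Integrating truncated quadratic inequalities of Šverák's type [12] to obtain a function of Burkholder's type [13] follows Baernstein and Montgomery-Smith [14]. Recent elliptic results in this circle are [15–17], and [17] also uses an obstacle problem. Differentiating the energy of an obstacle problem is a device familiar from [18].

## 2. Description of the model

As in [4], the probe is a Brownian particle with constant friction γ in a bath of temperature $T=1/\beta$. We measure temperature in units of $(T_{\min}T_{\max})^{1/2}$, so that

$$1/\kappa\le T(x,t)\le\kappa,\qquad \kappa=(\beta_{\max}/\beta_{\min})^{1/2}>1 .$$

Lengths are measured in units of a cell size λ, and times in units of $\gamma\lambda^2$. With $\varepsilon=1/(\gamma\lambda)$ and a standard Brownian motion $B$, the Langevin equation reads

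$$dX=\frac{V}{\varepsilon}\,dt,\qquad dV=-\frac{V}{\varepsilon^2}\,dt+\frac{\sqrt{2T(X,t)}}{\varepsilon}\,dB. \tag{2}$$

Our statements apply to any weak solution of (2). The limit $\varepsilon\to0$ in a fixed medium is the superstatistical regime, in which the probe thermalizes before its surroundings change.

*The medium*

A medium is any Borel function $T(x,t)$ with the above bounds. Here $x$ lies in a periodic box of any size and dimension, and $0\le t\le S$ for any $S>0$. We call the medium *regular* if its points of discontinuity have zero space-time volume. Both models of [4] are piecewise constant, hence regular. Random media in infinite space are treated below.

We write $\int$ for the average over the box and $\langle\cdot\rangle$ for the average over the box and over time. The true distribution is

$$f(A)=\langle\mathbf 1_{\beta\in A}\rangle .$$

*The measurement*

The probe starts at rest from a uniformly distributed position. It is observed at an independent time τ, uniform in $[0,S]$. The sampled distribution is

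$$P^\varepsilon(A)=\mathrm{Prob}\{\beta(X_\tau,\tau)\in A\}.$$

No stationarity or ergodicity is assumed.

## 3. Results

For $k>0$ and $0\le s\le1$, define

$$\Lambda_k(s)=\begin{cases}
\dfrac{k}{2(k+1)}\big[(k+1)^2s\big]^{\frac{k+1}{2k}}, & s\le\dfrac1{(k+1)^2},\\[3mm]
\dfrac{k^2s}{1+(k^2-1)s}, & \dfrac1{(k+1)^2}\le s\le\dfrac{2k+1}{(k+1)^2},\\[3mm]
1-\dfrac1{2(k+1)}\Big[\dfrac{(k+1)^2}{k^2}(1-s)\Big]^{\frac{k+1}2}, & s\ge\dfrac{2k+1}{(k+1)^2}.
\end{cases} \tag{3}$$

The branches join with equal values and slopes, and $\Lambda_\kappa$ is increasing and concave. Also $\Lambda_1(s)=s$ and

$$\Lambda_{1/k}(s)=1-\Lambda_k(1-s). \tag{4}$$

**Theorem.**

*(a) In every regular medium, the law of $V_\tau$ converges weakly as $\varepsilon\to0$ to the superstatistical law (1). Its weight $P$ is the weak limit of $P^\varepsilon$.*

*(b) For every Borel set $A$,*

$$\boxed{\ \Lambda_{1/\kappa}\big(f(A)\big)\le P(A)\le\Lambda_\kappa\big(f(A)\big).\ } \tag{5}$$

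*(c) The region (5) is exact. For every box and every $S$, each of its points is a limit of pairs $(f(A),P(A))$ produced by smooth media, with $A$ a half-line.*

*(d) For every medium, regular or not, and all $\varepsilon,\delta>0$,*

$$P^\varepsilon(A)\le\Lambda_\kappa\big(f_\delta(A)\big)+2d\,e^{-\delta^2/(2\kappa\varepsilon^2)}. \tag{6}$$

*Here $f_\delta(A)$ is the fraction of space-time at spatial distance less than δ, in the maximum norm, from $\{\beta\in A\}$. Applying (6) to the complement of $A$ gives a lower bound.*

The middle branch of (3) is the rule $P\propto\beta f$ for a frozen medium with two temperatures. The outer branches go beyond that rule. The parameters of [4] correspond to $\kappa=4$, for which (5) becomes

$$\tfrac1{10}\big[\tfrac{25}{16}f(A)\big]^{5/2}\le P(A)\le\tfrac25\big[25f(A)\big]^{5/8}\qquad\text{if } f(A)\le\tfrac1{25}.$$

At $f(A)=10^{-4}$, the frozen rule allows values from about $6\times10^{-6}$ to $1.6\times10^{-3}$. The full range runs from about $3\times10^{-11}$ to $9.5\times10^{-3}$.

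The exponents do not rely on a specially chosen $f$.

**Corollary.** *Let $f$ have a density on $[1/\kappa,\kappa]$ bounded below by a positive constant, for example the uniform density of [4]. Fix $\beta_0\in(1/\kappa,\kappa)$ and let $A=(\beta_0-a,\beta_0+a)$. Let $P^+(A)$ and $P^-(A)$ be the supremum and infimum of $P(A)$ over regular media whose true distribution is exactly $f$. Then*

$$\lim_{a\to0}\frac{\ln P^+(A)}{\ln f(A)}=\frac{1+1/\kappa}{2},\qquad \lim_{a\to0}\frac{\ln P^-(A)}{\ln f(A)}=\frac{1+\kappa}{2}. \tag{7}$$

In both models of [4] the corresponding exponent is 1. The rest of this section gives the proofs.

### *An exact diffusion equation*

Let $Y=X+\varepsilon V$, the point where the probe would stop if the noise were switched off. By (2), $dY=\sqrt{2T(X,t)}\,dB$ for every ε.

Let $n$ be the law of $Y_t$, and let $p$ be the measure $\mathbb E[T(X_t,t);\,Y_t\in dy]$, both expressed relative to normalized volume. Itô's formula gives, in the sense of distributions,

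$$\partial_tn=\Delta p,\qquad n(\cdot,0)=1,\qquad 0\le n/\kappa\le p\le\kappa n. \tag{8}$$

Call any pair satisfying (8) *admissible*. Such a pair has $\int n=1$ at all times. The inequalities in (8) confine $(n,p)$ to a convex cone.

Spatial convolution with a smooth probability kernel preserves admissibility. It makes $n$, $p$ and all their spatial derivatives bounded, and it makes $n$ Lipschitz in time. Lemmas 1–3 refer to such smoothed pairs.

### *Three lemmas*

**Lemma 1.** *The following inequalities hold:*

$$\langle(n-1)p\rangle\le0, \tag{9}$$

$$\big\langle(n-y)(p-y)\,\mathbf 1_{\max(n,p)>y}\big\rangle\le0\qquad(y>1), \tag{10}$$

$$\big\langle(n-y)(p-y)\,\mathbf 1_{\min(n,p)<y}\big\rangle\le0\qquad(0<y<1). \tag{11}$$

*Proof.* Inequality (9) is the classical duality estimate [7]. If $-\Delta\phi=n-1$, then

$$\frac{d}{dt}\,\frac12\int|\nabla\phi|^2=\int\phi\,\Delta p=-\int(n-1)p .$$

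The energy on the left starts at zero and stays nonnegative, which gives (9).

For $y>1$ put $(g,h)=(n-y,\,p-y)$. For $y<1$ put $(g,h)=(y-n,\,y-p)$. In both cases

$$\partial_tg=\Delta h,\qquad \int g=-|y-1|,\qquad g(\cdot,0)=-|y-1|,$$

and we must show that $\langle gh\,\mathbf 1_{\max(g,h)>0}\rangle\le0$.

At each time consider the obstacle problem

$$W(t)=\max_{\psi\in H^1,\ \psi\ge0}\int\Big(g\psi-\tfrac12|\nabla\psi|^2\Big).$$

Clearly $W\ge0$ and $W(0)=0$. Poincaré's inequality gives $\int g\psi\le-|y-1|\int\psi+C\|\nabla\psi\|_2$. Hence a maximizer ψ exists and is bounded in $H^1$, uniformly in $t$.

We use the standard regularity theorem for the obstacle problem [19, Ch. IV]. For smooth $g$, the maximizer belongs to $H^2$ and satisfies $-\Delta\psi\ge g$ a.e., with equality a.e. on $\Omega=\{\psi>0\}$. The second derivatives of an $H^2$ function vanish a.e. on its zero set. Therefore, almost everywhere,

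$$-\Delta\psi=g\,\mathbf 1_\Omega,\qquad g\le0\ \text{ outside }\Omega .$$

Using the maximizer at time $t$ as a competitor at time $t'$ gives

$$W(t')-W(t)\ge\int\psi\,[g(t')-g(t)].$$

Exchanging the two times shows that $W$ is Lipschitz. Letting $t'\to t$ from both sides shows that, for almost every $t$,

$$W'(t)=\int\psi\,\Delta h=\int h\,\Delta\psi=-\int gh\,\mathbf 1_\Omega .$$

Finally, $gh\,\mathbf 1_{\max(g,h)>0}\le gh\,\mathbf 1_\Omega$ almost everywhere. Inside Ω, the two sides differ only where $g,h\le0$, and there $gh\ge0$. Outside Ω we have $g\le0$, so the left side vanishes unless $h>0$, in which case it is nonpositive. Integration in time gives

$$\langle gh\,\mathbf 1_{\max(g,h)>0}\rangle\le-W(S)/S\le0.\qquad\square$$

The next lemma controls very large and very small densities.

**Lemma 2.** *Let $k=\kappa$ or $k=1/\kappa$, and put $z_0=(k+1)/2$ and $r=2/(k-1)$. The quantity*

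$$\frac{(k-1)^2}{4}\Big(\frac{z_0}{z}\Big)^{r} \tag{12}$$

*bounds $\langle(n-z)_+^2\rangle$ when $k=\kappa$ and $z\ge z_0$. It bounds $\langle(z-n)_+^2\rangle$ when $k=1/\kappa$ and $0<z\le z_0$.*

*Proof.* For $y>0$ set

$$Q_y=np-\frac{2y(n+p)}{k+1}+\frac{y^2}{k}.$$

For either value of $k$, the cone condition gives

$$(k+1)^2np-k(n+p)^2=(kn-p)(kp-n)\ge0 .$$

Consequently $Q_y\ge(\sqrt{np}-y/\sqrt k)^2\ge0$. Direct calculation gives

$$\frac{d}{dy}\big(y^rQ_y\big)=r\,y^{r-1}(n-y)(p-y), \tag{13}$$

$$Q_z=\frac{(n-z)^2}{k}+\Big(p-\frac nk\Big)\Big(n-\frac{2z}{k+1}\Big). \tag{14}$$

Moreover $Q_{z_0}=(n-1)p-n+z_0^2/k$, so (9) implies $\langle Q_{z_0}\rangle\le(k-1)^2/(4k)$.

For $k=\kappa$, let $\zeta(x,t)$ be the point of $[z_0,z]$ nearest to $\max(n,p)$. By (13),

$$\zeta^rQ_\zeta=z_0^rQ_{z_0}+\int_{z_0}^{z}r\,y^{r-1}(n-y)(p-y)\,\mathbf 1_{\max(n,p)>y}\,dy .$$

For $k=1/\kappa$, let ζ be the point of $[z,z_0]$ nearest to $\min(n,p)$. Now $r<0$, and

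$$\zeta^rQ_\zeta=z_0^rQ_{z_0}+\int_{z}^{z_0}|r|\,y^{r-1}(n-y)(p-y)\,\mathbf 1_{\min(n,p)<y}\,dy .$$

We have $z_0>1$ in the first case and $z_0<1$ in the second. Thus (10) or (11) applies and yields

$$\langle\zeta^rQ_\zeta\rangle\le z_0^r\,\frac{(k-1)^2}{4k}.$$

The integrand is nonnegative, so we may keep only the set $\{n>z\}$ in the first case and $\{n<z\}$ in the second. On that set $\zeta=z$, and the last two factors in (14) have the same sign. Hence $Q_z\ge(n-z)^2/k$ there, and (12) follows. $\square$

In particular, the volume fraction where $n>2z$ is $O(z^{-2\kappa/(\kappa-1)})$, which is the exponent announced in the Introduction. Intermediate densities require only (9).

**Lemma 3.** *If $(\kappa+1)/(2\kappa)\le b\le(\kappa+1)/2$, then*

$$\langle(n-b^2)_+\rangle\le\frac{(\kappa-b)^2}{\kappa^2-1}. \tag{15}$$

*Proof.* Put

$$G=(n-1)p+(\kappa-2b)n+b^2/\kappa,\qquad H=G-(\kappa-1/\kappa)(n-b^2).$$

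On the edge $p=\kappa n$ of the cone,

$$G=\kappa(n-b/\kappa)^2,\qquad H=\kappa(n-b)^2+(\kappa-1)(2b-1-1/\kappa)\,n .$$

On the edge $p=n/\kappa$,

$$G=(n-b)^2/\kappa+(1-1/\kappa)(\kappa+1-2b)\,n,\qquad H=(n-\kappa b)^2/\kappa .$$

All four expressions are nonnegative. Since $G$ and $H$ are affine in $p$, both are nonnegative throughout the cone. Thus $G\ge(\kappa-1/\kappa)(n-b^2)_+$. By (9), $\langle G\rangle\le(\kappa-b)^2/\kappa$, and (15) follows. $\square$

### *The time spent in a region*

Inequality (9) and the cone condition give

$$\langle n^2\rangle\le\kappa\langle np\rangle\le\kappa\langle p\rangle\le\kappa^2, \tag{16}$$

independently of the smoothing. Every admissible pair therefore consists of $L^2$ functions, and its smoothings converge to it in $L^2$. So (16) and Lemmas 2 and 3 hold for all admissible pairs.

We claim that for every space-time set $U$ of volume fraction $s$,

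$$\langle n\mathbf 1_U\rangle\le\Lambda_\kappa(s). \tag{17}$$

We may assume $0<s<1$.

First let $k\in\{\kappa,1/\kappa\}$ and suppose that $\sigma=(k+1)^2s\le1$. Then

$$z=z_0\,\sigma^{-(k-1)/(2k)} \tag{18}$$

lies in the range required by Lemma 2. Write $\langle n\mathbf 1_U\rangle=zs+\langle(n-z)\mathbf 1_U\rangle$ and apply the Cauchy–Schwarz inequality to the positive or negative part of $n-z$. We find that

$$zs+\frac{k-1}{2}\sqrt s\,\Big(\frac{z_0}{z}\Big)^{r/2}=\frac{k}{2(k+1)}\,\sigma^{\frac{k+1}{2k}}=\Lambda_k(s)$$

is an upper bound for $\langle n\mathbf 1_U\rangle$ when $k=\kappa$, and a lower bound when $k=1/\kappa$. The upper bound is the first branch of (17). The lower bound, applied to the complement of $U$, gives the third branch by (4).

In the middle range take $b=\kappa/[1+(\kappa^2-1)s]$, which runs over exactly the interval allowed in Lemma 3. Then

$$\langle n\mathbf 1_U\rangle\le b^2s+\frac{(\kappa-b)^2}{\kappa^2-1}=\frac{\kappa^2s}{1+(\kappa^2-1)s}.$$

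This proves (17).

### *Finite inertia: proof of (d)*

For fixed $t$, each component of

$$V_t=\varepsilon^{-1}\int_0^te^{-(t-t')/\varepsilon^2}\sqrt{2T(X_{t'},t')}\,dB_{t'}$$

is the final value of a martingale with quadratic variation at most κ. Hence

$$\mathbb E|V_t|^2\le d\kappa,\qquad \mathrm{Prob}\{\varepsilon|V_t|_\infty\ge\delta\}\le2d\,e^{-\delta^2/(2\kappa\varepsilon^2)}. \tag{19}$$

If $\beta(X_\tau,\tau)\in A$ and $\varepsilon|V_\tau|_\infty<\delta$, then $(Y_\tau,\tau)$ lies in a fixed set of volume fraction $f_\delta(A)$. Equations (17) and (19) give (6). $\square$

Neither the box size nor $S$ appears in (6), and this allows two extensions.

First, (6) holds for a statistically homogeneous random medium in infinite space, with $P^\varepsilon$ and $f_\delta$ averaged over realizations. To see this, start the probe uniformly in a cube of side $L$, which by homogeneity does not affect $P^\varepsilon$. Reading $Y$ modulo $L$ gives an admissible pair for each realization. The probability that $Y_\tau$ lies outside the cube tends to zero as $L\to\infty$, uniformly in the realization. Averaging and using the concavity of $\Lambda_\kappa$ gives (6).

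Second, suppose that the fraction of time a single trajectory spends in $\{\beta\in A\}$ converges to a nonrandom limit, as the protocol of [4] presumes. By dominated convergence this limit is $\lim_{S\to\infty}P^\varepsilon(A)$. It therefore obeys (6), with $f_\delta(A)$ replaced by its lower limit as $S\to\infty$.

### *Local equilibrium: proof of (a) and (b)*

Part (a) is known for smooth coefficients (see, e.g., [20]). The following argument also covers discontinuous cells.

Let $\omega_\delta$ be the oscillation of $T$ over a space-time neighbourhood of radius δ. In a regular medium $\omega_\delta\to0$ a.e. as $\delta\to0$. By (16),

$$\mathbb E\,|T(X_\tau,\tau)-T(Y_\tau,\tau)|\le\kappa\langle\omega_\delta^2\rangle^{1/2}+\kappa\,\mathrm{Prob}\{\varepsilon|V_\tau|_\infty\ge\delta\}.$$

Letting $\varepsilon\to0$ and then $\delta\to0$ shows that $p-Tn\to0$ in $L^1$. Thus every weak $L^2$ limit of the densities $n$ solves

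$$\partial_tn=\Delta(Tn),\qquad n(\cdot,0)=1. \tag{20}$$

Let $n,n'$ be $L^2$ solutions of (20) for two media $T,T'$. The proof of (9), applied to their smoothed difference, gives $\langle(n-n')(Tn-T'n')\rangle\le0$ once the smoothing is removed. Hence

$$\|n-n'\|_2\le\kappa\,\|(T-T')\,n\|_2 . \tag{21}$$

In particular (20) has only one $L^2$ solution, which we now call $n$. Since $X_\tau-Y_\tau\to0$ in probability, $n$ is also the limiting density of $(X_\tau,\tau)$.

By (19), the laws of $(X_\tau,\tau,V_\tau)$ are tight. Let μ be a limit point. Apply Itô's formula to $\varepsilon^2\chi(X,t)e^{i\xi\cdot V}$, with χ smooth and zero at $t=0,S$. This gives

$$\mathbb E\Big[\chi(X_\tau,\tau)\big(i\xi\cdot V_\tau+T(X_\tau,\tau)|\xi|^2\big)e^{i\xi\cdot V_\tau}\Big]=O(\varepsilon).$$

We may pass to the limit, because $T$ is continuous μ-a.e. and $V_\tau$ is bounded in $L^2$. The conditional characteristic function Φ of the velocity at $(x,t)$ therefore satisfies $\xi\cdot\nabla\Phi=-T|\xi|^2\Phi$. Together with $\Phi(0)=1$, this forces $\Phi=e^{-T|\xi|^2/2}$.

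This proves (a), with

$$P(A)=\langle n\,\mathbf 1_{\beta\in A}\rangle. \tag{22}$$

The pair $(n,Tn)$ is admissible. Applying (17) to $\{\beta\in A\}$ and to its complement proves (b). $\square$

### *Media that approach the limits: proof of (c)*

We construct a smooth admissible pair with values in the open cone, and then define $T=p/n$. By uniqueness, $n$ is the density in (22). All functions depend only on $t$ and on one coordinate $x$.

Begin with unit mass at a point $(1,p_0)$ of the open cone in the $(n,p)$ plane. A *splitting* replaces an atom by two atoms in the open cone with the same total weight and barycentre. It must be horizontal ($p$ fixed) or vertical ($n$ fixed). Physically, a horizontal splitting inserts frozen layers, across which the pressure $p$ equalizes. A vertical splitting inserts a temperature oscillation too fast for the density to follow.

Any finite sequence of splittings can be realized to arbitrary accuracy (compare [9]). Suppose $(n,p)$ is constant on a rectangle. Adding $(\varphi_{xx},\varphi_t)$, with φ smooth and compactly supported in the rectangle, preserves $\partial_tn=\partial_x^2p$. Take

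$$\varphi=N^{-2}\chi\,w(Nx)\quad\text{(horizontal)},\qquad \varphi=N^{-1}\chi\,w(Nt)\quad\text{(vertical)}.$$

Here $0\le\chi\le1$ is a cutoff equal to 1 on a slightly smaller rectangle, and $w$ is smooth and periodic. The function $w''$ (horizontal case) or $w'$ (vertical case) alternates between the two required displacements, with short monotone transitions. Such a $w$ exists because the displacements have weighted mean zero.

The new values lie within $O(1/N)$ of the segment joining the two atoms, and so in the open cone for large $N$. Outside a set of arbitrarily small volume, they equal the two atoms on finitely many rectangles, in nearly the prescribed proportions. The operation can therefore be iterated. The values stay bounded as the accuracy increases, and $n=1$ near $t=0$ and $t=S$.

By continuity in $k$, every point of (5) has the form $(s,\Lambda_k(s))$ with $1/\kappa\le k\le\kappa$. It suffices to treat $0<s<1$ and $1/\kappa<k<\kappa$ with $k\ne1$.

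*Middle branch.* Put $b=k/[1+(k^2-1)s]$. Split $(1,b)$ into $(kb,b)$ and $(b/k,b)$, with weights $s$ and $1-s$. These atoms have $\beta=k$ and $\beta=1/k$. A half-line $A$ that separates them and contains $k$ gives $f(A)=s$ and $P(A)=skb=\Lambda_k(s)$.

*First branch.* Put $z_0=(k+1)/2$ and $\sigma=(k+1)^2s<1$, and define $z$ by (18). Split $(1,z_0)$ into $(z_0/k,z_0)$ and $(z_0,z_0)$. The latter atom has weight $1/(k+1)$.

Next move along the diagonal in $J$ steps of ratio $\rho=(z/z_0)^{1/J}$, where $J$ is so large that ρ lies between 1 and $k$. Each step consists of two splittings:

$$(y,y)\to(y/k,\,y),\ (\rho y,\,y);\qquad(\rho y,\,y)\to(\rho y,\,\rho y/k),\ (\rho y,\,\rho y).$$

The fraction of the weight that reaches $(\rho y,\rho y)$ is

$$\frac{k-1}{k\rho-1}\cdot\frac{k-\rho}{\rho(k-1)}=1-\frac{2k}{k-1}(\rho-1)+O\big((\rho-1)^2\big).$$

As $J\to\infty$, its $J$th power tends to $(z_0/z)^{2k/(k-1)}=\sigma$.

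Finally split $(z,z)$ into $(z/k,z)$ and $(kz,z)$. The latter atom receives the fraction $1/(k+1)$. Its limiting volume fraction is $\sigma/(k+1)^2=s$, and its contribution to (22) is

$$kzs=\frac{k}{2(k+1)}\,\sigma^{\frac{k+1}{2k}}=\Lambda_k(s).$$

All final atoms have $\beta=k$ or $\beta=1/k$. To single out the last one, replace it by $(k'z,z)$, with $k'$ slightly farther from 1 than $k$. Let $A$ be the half-line that starts at $(k+k')/2$ and contains $k'$. As $k'\to k$, the pair $(f(A),P(A))$ approaches $(s,\Lambda_k(s))$.

*Third branch.* Apply the preceding construction to $1/k$ and $1-s$, take the complement of $A$, and use (4). $\square$

Each construction returns the density to $n=1$. Constructions can thus be placed one after another in time, or repeated periodically without losing their bias.

### *A prescribed distribution: proof of the Corollary*

Inequality (5) gives one side of each limit in (7). For the other side, fix

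$$\max(\beta_0,1/\beta_0)<k_1<k_2<\kappa .$$

Let $I=[k_1,k_2]$ in the case of $P^+$, and $I=[1/k_2,1/k_1]$ in the case of $P^-$. Take $a$ so small that $A\subset(1/k_1,k_1)$.

For $k\in I$, $\beta'\in A$ and $\sigma<1$, run the staircase above as far as $(z,z)$, whose limiting weight is $\sigma/(k+1)$. Finish with two horizontal splittings. The first gives weight $c\sigma$ to $(\beta'z,z)$. The second divides the remainder between $(kz,z)$ and $(z/k,z)$. This is possible for a small $c>0$ independent of $a,k,\beta',\sigma$, because the remainder then has β close to 1.

Average over $k$ uniform in $I$, and over $\beta'$ distributed as $f$ conditioned on $A$. Call the resulting distribution of inverse temperatures $f_1$. On $A$ it equals $c\sigma f/f(A)$. Outside $A$ it is dominated by the sum of the laws of $k$ and $1/k$. We can therefore fix $\theta\in(0,1)$, independent of $a$ and σ, such that $\theta f_1\le f$ outside $A$. Choose $\sigma=f(A)/(\theta c)$, which is less than 1 for small $a$. Then $\theta f_1=f$ on $A$.

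Devote a fraction θ of the time to these constructions. For the remaining time use a spatially uniform temperature with distribution $(f-\theta f_1)/(1-\theta)$, during which $n=1$. The total distribution is $f$, and the sampled weight of $A$ is $f(A)$ times the mean of $\beta'z$. By (18), this weight is

$$\text{at least }\ C^{-1}f(A)^{(1+1/k_1)/2}\ \text{ for the first choice of } I,$$

$$\text{at most }\ C\,f(A)^{(1+k_1)/2}\ \text{ for the second,}$$

with $C$ independent of $a$.

It remains to realize these values with true distribution exactly $f$. For fixed $a$, finitely many stages give piecewise smooth media $\beta_j$ with uniformly bounded densities $n_j$. The joint distribution of $(\beta_j,n_j)$ converges weakly to the one just described.

Add $\eta_jt$ to $\beta_j$, with $\eta_j\to0$ chosen so that the resulting distribution has no atoms. All but countably many η work, since the sets $\{\partial_t\beta_j=-\eta\}$ are disjoint. Then compose with the continuous nondecreasing map that carries this distribution to $f$. The result is a regular medium with distribution exactly $f$.

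The distribution functions converge uniformly and the density of $f$ is bounded below, so these operations change $\beta_j$ by $o(1)$ uniformly. By (21), they change $n_j$ by $o(1)$ in $L^2$. Since $f$ has no atoms, $P(A)$ converges to the weight computed above. Letting $a\to0$ and then $k_1\to\kappa$ proves (7). $\square$

## 4. Conclusions

The warning of [4] can be made exact. For a Brownian probe with constant friction, (5) gives the full range of the inferred probability of a set of temperatures, given its true probability and the contrast. The range does not depend on the dimension, the system size or the observation time. It is approached by nesting the two mechanisms of [4], frozen cells and uniform switching, on successively finer scales. Separately these mechanisms distort $f$ by at most a bounded factor. Together they can change the power law with which rare temperatures are seen.

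The measurement nonetheless carries definite information. By (5), $P$ and $f$ have the same null sets and hence the same support. The contrast, assumed only to be finite, can therefore be read from $P$ itself. With no knowledge of the space-time structure of the medium, one may conclude that

$$\Lambda_\kappa^{-1}\big(P(A)\big)\le f(A)\le\Lambda_{1/\kappa}^{-1}\big(P(A)\big),$$

and no narrower interval follows from $P(A)$ and κ alone.

These statements are sharp one set at a time. They do not list all pairs of entire distributions $(f,P)$ that can occur together, and they do not cover external forces, advection or temperature-dependent friction.
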